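# A SHORT PROOF OF THE STRUCTURE THEOREM FOR ONE-RELATOR RELATIVE PRESENTATIONS

Claude

*Autonomous unpublished manuscript*

MSC: 20F05, 20F06, 20E06, 20E22

**Abstract.** Let a group $\widehat G$ be obtained from a torsion-free group $G$ by adding several generators and one relator which, once its coefficients are erased, is not a proper power. Klyachko showed how to assemble $\widehat G$ from "one-variable" groups by means of amalgamated free and semidirect products. We give a short proof of this theorem for all generalised unimodular relators. The embedding theorems on which the original proof depends are not assumed: everything we need from them comes from one substitution and one application of Euler's formula.

## 0. Introduction

Let $G$ and $T$ be torsion-free groups, and let $w=g_1t_1\dots g_qt_q$, where $g_i\in G\setminus\{1\}$ and $t_i\in T\setminus\{1\}$. Our subject is the group
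$$\widehat G=\langle G,T\mid w=1\rangle=(G*T)/\langle\!\langle w\rangle\!\rangle .$$
Following Klyachko [Kl09], we call $w$ *generalised unimodular* if

1. the element $t=t_1\dots t_q$ is nontrivial;
2. $T$ has a normal subgroup of the form $R=\langle t\rangle*S$;
3. $T/R$ has the *strong unique-product property*: for any finite nonempty $X,Y\subseteq T/R$ with $|Y|\ge2$, at least two elements $y\in Y$ satisfy $Xy\not\subseteq X(Y\setminus\{y\})$.

The last condition on $y$ says that it is the second factor of a uniquely decomposable element of $XY$. The motivating example is a free group $T$ in which $t$ is not a proper power; see [Kl09].

The main result of [Kl09] (Theorem 3 there, together with Proposition 3) is a decomposition $\widehat G\cong T\ltimes_R K$. Here $K$ is a free iterated amalgamated product of copies of a single group, which is given by a one-variable relative presentation with exponent sum one. We state this result in full and prove it in Section 4 (Theorem 2). Its applications to centres are not treated here.

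The hard part of the structure theorem is the following Freiheitssatz.

**Theorem 1.** *Let $A$ and $B$ be torsion-free groups, let $\varepsilon\colon A*B\to\mathbb Z$ be a homomorphism vanishing on $A$, and let $\varepsilon(v)=1$. Put $U=(A*B)/\langle\!\langle v\rangle\!\rangle$. Then*

1. *the natural map $A\to U$ is injective;*
2. *the natural map $B\to U$ is injective if $v$ is not conjugate to an element of $B$;*
3. *the map $B\to U$ is not surjective if $A$ is noncyclic.*

Assertion 1 is Klyachko's theorem [Kl93]. Assertion 2, for $B=P*\langle t\rangle$ with $\varepsilon$ the exponent sum of $t$, is Lemma 1 of [Kl06a]. Both are quoted without proof in [Kl09]. The proof in [Kl06a] in turn invokes three results obtained by the method of car motions on the sphere: two embedding theorems of [Kl93] and a result of Cohen and Rourke [CR01].

More recently, Chen [Ch23] reproved assertion 1 by a linear-programming count on surfaces in HNN extensions. His HNN theorem excludes relators with a single stable letter, which is the case where [Kl06a] needs the second theorem of [Kl93]. The preprints [OA26] announce the solvability of nonsingular equations over all groups. We do not use them; note that assertion 2 fails in the presence of torsion.

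Our proof is shorter in four places.

- A substitution removes the case of a single stable letter, and an extra free generator removes the appeal to [CR01]. So one geometric statement suffices instead of three.
- That statement (Lemma 1) is proved by adding up explicit residues. No motions, stops or car-crash lemma are needed.
- One short induction replaces the general criterion for iterated amalgams in [Kl09] and its two-case lemma.
- The group $K$ is identified with the kernel of $\widehat G\to T/R$. Hence the action of $T$ need not be constructed and the semidirect decomposition is immediate.

Several ideas are borrowed. Lemma 1 and the minimal choice in Section 2 are from [Kl93] (see also [FeR96]). The residues in Section 1 are the timetable of the "standard motion" of [Kl05], and the count is in the spirit of the comotions of [Kl05] and of [Ch23]. Our pictures are dual to Howie diagrams [How83]. Lemma 2 appears in [Kl05]. The commutator trick in Section 2, and the idea of splitting off a relator by means of a unique product, come from [Kl06a].

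We use without proof only the basic theory of free products, amalgams and HNN extensions [LS77], transversality, and Euler's formula.

**Notation.** We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Normal closures are denoted by $\langle\!\langle\ \rangle\!\rangle$. An element $h$ is *transcendental* over a subgroup $P$ if it has infinite order and $\langle P,h\rangle=P*\langle h\rangle$.

## 1. Pictures over HNN extensions

**Lemma 1.** *Let $\Gamma$ be an HNN extension of a group $H$ with stable letter $t$ and associated subgroups $P$ and $P^t$. Let*
$$v=t\,h_0\,t^{-1}h_1\,t\,h_2\dots t^{-1}h_n\,t\,c, \tag{1}$$
*where $n\ge1$ is odd and $h_i,c\in H$. Suppose that $h_i$ is transcendental over $P$ for odd $i$, and over $P^t$ for even $i$. Then $H\cap\langle\!\langle v\rangle\!\rangle=\{1\}$.*

**Proof.** Suppose not. Let $k\ge1$ be the least number such that some $g\in H\setminus\{1\}$ is a product of $k$ conjugates of $v^{\pm1}$.

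*The picture.* Realise $\Gamma$ as the fundamental group of a $K(H,1)$ with a cylinder $K(P,1)\times[0,1]$ attached at both ends. The expression for $g$ gives a map to this space from a sphere with $k+1$ holes. The boundary of one *exterior* hole goes into $K(H,1)$ and represents $g^{\pm1}$. We call the other holes *discs*; their boundaries, read anticlockwise, spell $v^{\pm1}$. The segments spelling $h_i^{\pm1}$ and $c^{\pm1}$ are *corners*, named after their positions in $v^{\pm1}$. The corners $c^{\pm1}$ are *special*.

Make the map transverse to the middle of the cylinder. The preimage of the middle consists of circles, which we ignore, and arcs, which we thicken to disjoint *bands*. The bands pair the letters $t$ on the discs with the letters $t^{-1}$. Each of the two *sides* of a band runs from the start of one of its letters to the end of the other. After a homotopy, the side leaving the start of $t$ reads an element $p\in P$, and the other side reads $(p^{-1})^t\in P^t$.

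Take one connected component of the union of the discs and bands, and suppose that it has $D$ discs. It has $(n+2)D/2$ bands. By Euler's formula, its complement in the sphere consists of $nD/2+2$ simply connected *regions*. Corners and sides alternate along the boundary of a region, and their product is the *label* of the region. It is an element of $H$, defined up to conjugacy.

The minimality of $k$ has two consequences.

(a) *At most one region has a nontrivial label.* Indeed, a region not containing the exterior hole contains fewer than $k$ discs. So its label is a product of fewer than $k$ conjugates of $v^{\pm1}$.

(b) *No side reading $1$ leads from a corner $h_i^{\pm1}$ to a corner $h_i^{\mp1}$.* Otherwise its band would join a $v$-disc to a $v^{-1}$-disc at corresponding letters. The boundary of the union of this band and the two discs would read $uu^{-1}$ for some word $u$. We could then fill in this union and lower $k$ by two.

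*The weights.* Mark the endpoints of the corners with residues modulo $2n$ as follows.

| corner | $h_i$ | $h_i^{-1}$ | $c$ | $c^{-1}$ |
|---|---|---|---|---|
| mark at its start | $i$ | $-i$ | $n+1$ | $1$ |
| mark at its end | $i$ | $-i$ | $-1$ | $-n-1$ |

On discs of both signs, each letter $t^{\pm1}$ raises the mark by one. A letter $t$ starts at an odd mark, and a letter $t^{-1}$ at an even mark.

The *weight* of a side is the mark at its start minus the mark at its end, taken in $\{0,\dots,2n-1\}$. If the letters of a band start at marks $\alpha$ and $\beta$, then the weights of its sides are congruent to $\alpha-\beta-1$ and $\beta-\alpha-1$. Thus both weights are even, and their sum is congruent to $-2$ and is at most $4n-4$. Hence *the two sides of every band have total weight $2n-2$.*

Consider a region with $d$ special corners whose sides have total weight $W$. We claim that
$$W\ge 2n+(n-2)d, \tag{2}$$
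except for at most one region, for which $W=d=0$.

**Case 1: $d>0$.** Removing the special corners cuts the boundary of the region into $d$ paths. Along each path the parity of the marks is constant. So a path starting after $c$, at the mark $-1$, must finish before $c^{-1}$, at the mark $1$. Likewise, a path starting after $c^{-1}$, at $-n-1$, must finish before $c$, at $n+1$. Therefore $d\ge2$, and the weight of each path is congruent to $-2$ modulo $2n$. This gives $W\ge(2n-2)d\ge2n+(n-2)d$.

**Case 2: $d=0$.** Now $W$ is divisible by $2n$, so (2) holds unless $W=0$. If $W=0$, all the marks around the region coincide, so all its corners are $h_i^{\pm1}$ with one and the same $i$. Its sides read elements of $P$ if $i$ is odd, and of $P^t$ if $i$ is even. By (b) and the transcendence of $h_i$, the label is nontrivial. By (a), there is at most one such region.

This proves the claim. There are $D$ special corners in all, so summing over the regions gives
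$$(2n-2)\frac{(n+2)D}{2}\ \ge\ 2n\Big(\frac{nD}{2}+1\Big)+(n-2)D .$$
This simplifies to $0\ge2n$, a contradiction. ∎

## 2. Proof of Theorem 1

We need two elementary facts about free products. First, if $N$ is a normal subgroup of $B$ and $\{c_y\}$ is a transversal, then
$$\ker(A*B\to B/N)=N*\Big(\mathop{\ast}_{y\in B/N}A^{c_y}\Big). \tag{3}$$
Indeed, the kernel of $A*B\to B$ is the free product of all the groups $A^b$, $b\in B$. The group $N$ permutes these factors freely, with orbit representatives $A^{c_y}$.

**Lemma 2.** *If $P$ and $A$ are torsion-free, then every $h\in(P*A)\setminus P$ is transcendental over $P$.*

**Proof.** Multiplying $h$ on both sides by elements of $P$, we may assume that its reduced form begins and ends in $A$. Write this form as $f^{-1}uf$ with $f$ as long as possible. Then either $u$ is a single syllable, which has infinite order, or the first and last syllables of $u$ lie in the same factor and are not mutually inverse. In both cases the reduced form of $h^j=f^{-1}u^jf$ begins and ends in $A$ for every $j\ne0$. So nothing cancels in an alternating product of such powers and nontrivial elements of $P$. ∎

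We now prove assertions 1 and 2 of Theorem 1 together. If $v$ is conjugate to an element of $B$, then assertion 1 follows by killing $B$. So we may assume that $v=a_1b_1\dots a_lb_l$, where $l\ge1$, $a_i\in A\setminus\{1\}$ and $b_i\in B\setminus\{1\}$. Put $B_0=B\cap\ker\varepsilon$ and fix $t\in B$ with $\varepsilon(t)=1$.

**Step 1.** *It suffices to prove, for all such $A$, $B$, $\varepsilon$ and $v$, that $\langle\!\langle v\rangle\!\rangle$ meets $A$ and $B_0$ trivially.*

Suppose that $1\ne b\in B\cap\langle\!\langle v\rangle\!\rangle$. Replace $B$ by $B*\langle y\rangle$, where $y$ is a new letter and $\varepsilon(y)=0$. Then $[b,y]$ is a nontrivial element of the new group $B_0$, and it lies in the normal closure of $v$.

**Step 2.** *We may assume that $v$ is not conjugate to an element of $t\,\langle B_0,A\rangle$.*

Take a new letter $x$ with $\varepsilon(x)=0$, and consider the homomorphism
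$$\theta\colon A*B\to(A*\langle x\rangle)*B,\qquad a\mapsto a^{t^{-1}xt},\quad b\mapsto b .$$
It sends each element of $A\cup B_0$ to a conjugate of itself, and it sends $\langle\!\langle v\rangle\!\rangle$ into $\langle\!\langle\theta(v)\rangle\!\rangle$. So we may replace $A$ by $A*\langle x\rangle$ and $v$ by
$$t\,\theta(v)\,t^{-1}=\prod_{i=1}^l x^{-1}\cdot t\cdot a_i\cdot t^{-1}\cdot x\cdot(tb_it^{-1}).$$
This word is cyclically reduced, and $\varepsilon$ is negative on its syllable $t^{-1}$. On the other hand, an element of $t\,\langle B_0,A\rangle$ is a product of elements of $A\cup B$ on which $\varepsilon$ is nonnegative, and cyclic reduction preserves this property. Since the cyclically reduced form is unique up to cyclic permutation, the two cannot be conjugate.

**Step 3.** *Reduction to Lemma 1.*

Put $A_i=A^{t^i}$. By (3), $\ker\varepsilon$ is the free product of $B_0$ and all the $A_i$, $i\in\mathbb Z$. Let
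$$H_{-1}=B_0,\qquad H_m=B_0*A_0*\dots*A_m\quad(m\ge0).$$
For every $m\ge0$, the group $A*B$ is the HNN extension of $H_m$ with stable letter $t$ and associated subgroups $P=H_{m-1}$ and $P^t$. To see this, eliminate $A_1,\dots,A_m$ from the HNN presentation. Note that
$$H_m=P*A_m=P^t*A_0 .$$

Consider the conjugates of $v$ of the form (1) with coefficients in some $H_m$, $m\ge0$. For the moment we also allow $n=-1$, which means a word $tc$. Such conjugates exist: $t^{-1}v\in\ker\varepsilon$, so $v^{t^j}\in tH_m$ for suitable $j$ and $m$. Choose one with the least $m$ and then with the least $n$.

Suppose that $n=-1$. Then $m\ge1$ by Step 2, so $H_m$ is generated by $H_{m-1}$ and $H_{m-1}^t$. Writing $c$ in terms of these two subgroups turns $tc$ into a word (1) over $H_{m-1}$, contrary to the choice of $m$. Thus $n\ge1$.

Suppose that $h_i\in P$ for an odd $i$, or $h_i\in P^t$ for an even $i$. Then the subword $t^{-1}h_it$ or $th_it^{-1}$, respectively, lies in $H_m$. Merging it with its two cyclic neighbours lowers $n$ by two, which is impossible.

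By Lemma 2, the hypotheses of Lemma 1 hold. So $\langle\!\langle v\rangle\!\rangle$ meets $H_m\supseteq A\cup B_0$ trivially, and assertions 1 and 2 follow.

For assertion 3, suppose that $B\to U$ is surjective. Killing $B_0$ in $U$, we obtain a cyclic group of the form $(A*\langle t\rangle)/\langle\!\langle v'\rangle\!\rangle$ with $\varepsilon(v')=1$. It contains $A$ by assertion 1, so $A$ is cyclic. ∎

## 3. Iterated and semidirect amalgamated products

The structure theorem is phrased in terms of two constructions from [Kl09]. We need only their definitions.

A *free iterated amalgamated product* (FIAP) of a finite family of groups is built from the trivial group by adjoining the members of the family one at a time. Each step has the form $M\mapsto M_j*_CM$. The FIAP is *strict* if $C\ne M_j$ at every step. A [strict] FIAP of an infinite family is a direct limit of [strict] FIAPs of its finite subfamilies, along homomorphisms that restrict to the identity on the groups $M_j$.

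Now let a group $T$ act on a group $K$ on the right. Let $r\mapsto\bar r$ embed a normal subgroup $R$ of $T$ in $K$, in such a way that
$$\overline{r^\tau}=\bar r^{\,\tau}\quad\text{and}\quad k^r=k^{\bar r}\qquad(r\in R,\ \tau\in T,\ k\in K). \tag{4}$$
The *amalgamated semidirect product* $T\ltimes_RK$ is the quotient of $T\ltimes K$ by the normal subgroup $\{r\bar r^{-1}: r\in R\}$. In our case this set will appear as a kernel, so its normality needs no separate check.

## 4. The structure of $\widehat G$

Let $w$ be generalised unimodular, with $t$, $R$ and $S$ as in the introduction. Put $Q=T/R$ and choose coset representatives $c_y$, $y\in Q$, with $c_1=1$. For $Y\subseteq Q$, consider the subgroup
$$L_Y=R*\Big(\mathop{\ast}_{y\in Y}G^{c_y}\Big)\subseteq G*T .$$
By (3), this is indeed a free product, and $L_Q$ is the kernel of $G*T\to Q$. Conjugation by $\tau\in T$ acts on $L_Q$ by
$$r\mapsto r^\tau,\qquad g^{c_y}\mapsto(g^{c_{y\tau}})^a,\quad\text{where } c_y\tau=c_{y\tau}a,\ a\in R. \tag{5}$$
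In particular, $L_Y^\tau=L_{Y\tau}$.

Write $t_it_{i+1}\dots t_q=c_{\xi_i}r_i$ with $\xi_i\in Q$ and $r_i\in R$, and put $X=\{\xi_1,\dots,\xi_q\}$. Then $\xi_1=1$ and
$$w=t\prod_{i=1}^q\big(g_i^{c_{\xi_i}}\big)^{r_i}\in L_X. \tag{6}$$
Hence $w_x=w^{c_x}$ lies in $L_{Xx}$ for each $x\in Q$. For subsets $F,Y\subseteq Q$ with $XF\subseteq Y$, put
$$K(Y,F)=L_Y/\langle\!\langle w_x: x\in F\rangle\!\rangle ,$$
where the normal closure is taken in $L_Y$. If $Y\subseteq Y'$, then $K(Y,F)$ is a free factor of $K(Y',F)$. Finally, put
$$\widetilde H_x=K(Xx,\{x\}),\qquad K=K(Q,Q).$$
These are the groups so denoted in [Kl09], with the abstract copies of $G$ and $R$ used there realised inside $G*T$.

**Theorem 2** ([Kl09], Proposition 3 and Theorem 3).

1. *Conjugation by $c_x$ induces an isomorphism $\widetilde H_1\to\widetilde H_x$.*
2. *Each $\widetilde H_x$ is obtained from the free product of $S$ and $|X|$ copies of $G$ by adding one generator and one relator with exponent sum one.*
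3. *The group $L_Y$ embeds naturally in $\widetilde H_x$ for every proper subset $Y\subset Xx$. So does $G^{c_y}$ for every $y\in Xx$.*
4. *The natural maps $\widetilde H_x\to K$ are injective, and $K$ is a FIAP of the groups $\widetilde H_x$, $x\in Q$.*
5. *This FIAP is strict if $G$ is noncyclic.*
6. *Formulae (5) induce an action of $T$ on $K$, and*
$$T\ltimes_RK\cong\widehat G .$$
*The isomorphism is the identity on $T$ and on $G=G^{c_1}$, and it takes $K$ onto the normal subgroup $\langle\!\langle G,R\rangle\!\rangle=\langle\!\langle G,S\rangle\!\rangle$ of $\widehat G$.*

**Proof.** **1) and 2).** Conjugation by $c_x$ takes $L_X$ to $L_{Xx}$ and $w$ to $w_x$. The required presentation of $\widetilde H_1$ is given by (6), because $R=\langle t\rangle*S$.

**3).** By assertion 1, we may assume that $x=1$ and $Y=X\setminus\{y\}$ with $y\in X$. Apply Theorem 1 to $A=G^{c_y}$, $B=L_Y$ and $v=w$, where $\varepsilon$ sends $t$ to $1$ and kills $S$ and all the copies of $G$.

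We only have to check that $w$ is not conjugate to an element of $B$. Putting $\xi_{q+1}=\xi_1=1$, we have
$$w=\prod_{i=1}^q g_i^{c_{\xi_i}}s_i,\qquad\text{where } s_i=c_{\xi_i}^{-1}t_ic_{\xi_{i+1}}\in R .$$
If $s_i=1$, then $\xi_i\ne\xi_{i+1}$, since $t_i\ne1$. So deleting the trivial $s_i$ leaves a cyclically reduced word in the free product $L_X$. This word contains a syllable from $G^{c_y}$, as required.

The same application of Theorem 1 shows that
$$L_Y\ne\widetilde H_x\quad\text{if $Y$ is a proper subset of $Xx$ and $G$ is noncyclic.} \tag{7}$$

**4) and 5).** For a finite nonempty set $F\subseteq Q$, write $K_F=K(XF,F)$.

**Lemma 3.** *Let $F\subseteq Q$ be finite and let $z\in Q$. Then the natural map*
$$K(Xz,F\cap\{z\})\to K(Q,F)$$
*is injective. Moreover, if $z\in F$ and $|F|\ge2$, then $K_F=\widetilde H_y*_{L_Z}K_{F\setminus\{y\}}$ for some $y\in F$ and some proper subset $Z\subset Xy$.*

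**Proof.** We use induction on $|F|$, for all $z$ at once. If $F\subseteq\{z\}$, the map is the inclusion of a free factor.

Otherwise, apply the strong unique-product property to $X$ and $F\cup\{z\}$. It gives $y\in F\setminus\{z\}$ such that
$$Xy\not\subseteq Y,\qquad\text{where } Y=X(E\cup\{z\}),\quad E=F\setminus\{y\}.$$
Put $Z=Xy\cap Y$. The group $L_Z$ embeds in $\widetilde H_y$ by assertion 3. It also embeds in $K(Y,E)$, because $L_{Xy}$ embeds in $K(Q,E)$ by the inductive hypothesis for the pair $(E,y)$. Comparing presentations, we obtain the amalgamated product
$$K(Xy\cup Y,F)=\widetilde H_y*_{L_Z}K(Y,E). \tag{8}$$

We have $F\cap\{z\}=E\cap\{z\}$. So, by the inductive hypothesis for the pair $(E,z)$, the group $K(Xz,F\cap\{z\})$ embeds in $K(Y,E)$. Hence it embeds in the group (8), which is a free factor of $K(Q,F)$. If $z\in F$, then $Y=XE$, and (8) is the required decomposition of $K_F$. ∎

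Every relation of $K$ follows from finitely many of the relators $w_x$. Hence Lemma 3, applied to the finite sets $F$ containing $z$, shows that $\widetilde H_z$ embeds in $K$. By the second part of the lemma and induction, each $K_F$ is a FIAP of the groups $\widetilde H_x$, $x\in F$. By (7), it is strict if $G$ is noncyclic. Finally, the presentations show that $K$ is the direct limit of the groups $K_F$.

**6).** Since $G*T=\bigcup_x c_xL_Q$, the normal closure of $w$ in $G*T$ equals the normal closure of $\{w_x: x\in Q\}$ in $L_Q$. Therefore
$$K=\ker(\widehat G\to Q)=\langle\!\langle G,R\rangle\!\rangle .$$
This subgroup equals $\langle\!\langle G,S\rangle\!\rangle$, because killing $G$ turns the relation $w=1$ into $t=1$.

Thus $T$ acts on $K$ by conjugation in $\widehat G$, that is, by formulae (5). The natural map $r\mapsto\bar r$ from $R=L_\varnothing$ to $K$ is injective by assertions 3 and 4. It satisfies (4) because the action is conjugation.

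Multiplication in $\widehat G$ defines a homomorphism $T\ltimes K\to\widehat G$. It is surjective, since $T$ maps onto $\widehat G/K=Q$. If $\tau k$ lies in its kernel, then projecting to $Q$ gives $\tau\in R$, and so $k=\bar\tau^{-1}$. Conversely, every element $r\bar r^{-1}$ lies in the kernel. Hence the kernel is exactly $\{r\bar r^{-1}: r\in R\}$, and Theorem 2 is proved. ∎

**Remark.** Our convention that all $g_i\ne1$ leaves out only the word $w=t\in T$, for which $\widehat G=G*(T/\langle\!\langle t\rangle\!\rangle)$. For this word $R$ does not embed in $K$, so $T\ltimes_RK$ is not defined. Accordingly, [Kl09] asserts the embedding of $R$ only for $w\notin T$. Even in this case, the last paragraph of the proof gives $\widehat G\cong(T\ltimes K)/\{r\bar r^{-1}: r\in R\}$.
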